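\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Inner multipliers of $\ell^p_A$ with a prescribed singular factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an inner multiplier of $\ell^p_A$, $p\neq 2$, need not be a Blaschke product. In fact, every finite positive measure on a Littlewood--Paley set is the singular measure of an inner function which is a multiplier for all $p\in(1,\infty)$. We also determine the possible sets of exponents for which a Blaschke product is a multiplier. Both results come from a factorisation of unimodular functions, which rests on the $\ell^2$-boundedness of Fourier multipliers living at sparse scales.
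\end{abstract}

\maketitle

\section{Introduction}

In \cite{Vin74} Vinogradov found the first infinite Blaschke products which, for every $p\in(1,\infty)$, are multipliers of the space $\ell^p_A$ of analytic functions on the unit disc with $p$-summable Taylor coefficients. For $p=2$ every inner function is a multiplier, but for $p\neq2$ this is far from true. Verbitski\u{\i} \cite{Ver80} showed that the atomic singular inner function
\begin{equation}\label{eq:atomic}
  S(z)=\exp\Bigl(-\frac{1+z}{1-z}\Bigr)
\end{equation}
is a multiplier only when $p=2$, and Lebedev \cite{Leb98,Leb00} found further obstructions in terms of the spectrum of the inner function. In the positive direction, Vinogradov's criterion was extended in \cite{Leb13} from one boundary singularity to a Littlewood--Paley set of singularities. Surveys of the subject are given in \cite{CMR17,CMR20}.

These works leave a basic question unanswered: for $p\ne2$, is every inner multiplier of $\ell^p_A$ a Blaschke product? This is the case for all the examples we know of in the literature. The criteria of \cite{Vin74,Leb13} concern functions satisfying the Mihlin condition $|\Theta'(\zeta)|\lesssim\dist(\zeta,E)^{-1}$ on the circle, where $E$ is the set of singularities. For an inner function with one boundary singularity, this condition already rules out a singular factor.

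Our main result answers the question in the negative. We write $S_\mu$ for the singular inner function with measure $\mu$. Littlewood--Paley sets are recalled in Section \ref{subs:LP}; they include all finite sets and certain perfect sets.

\begin{thm}\label{thm:intro1}
Let $\mu$ be a finite positive measure supported on a Littlewood--Paley set $E\subset\TT$. Then there is a Blaschke product $B$, with zeros accumulating only on $E$, such that $S_\mu B$ is a multiplier of $\ell^p_A$ for all $p\in(1,\infty)$.
\end{thm}

This is contained in Corollary \ref{cor:divisor}, where zeros may be prescribed as well. In particular the function \eqref{eq:atomic} divides an inner multiplier. Some restriction on $\mu$ is needed: the theorem fails for general Beurling--Carleson sets (Remark \ref{rem:carleson}). We do not characterise the measures which can occur. The factor $B$ is essential to our construction, so we also do not address the question, discussed in \cite{Leb98,CMR17}, of whether a purely singular inner function can be a multiplier.

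By duality and interpolation, the set of $p$ for which a bounded analytic function is a multiplier is an interval which contains $2$ and is invariant under $p\mapsto p'$. Our second result says that Blaschke products obey no other constraint.

\begin{thm}\label{thm:intro2}
Let $\mc P\subset(1,\infty)$ be an interval which contains $2$ and is invariant under $p\mapsto p'$. Then there is a Blaschke product, with zeros accumulating only at $1$, which is a multiplier of $\ell^p_A$ if and only if $p\in\mc P$.
\end{thm}

Both theorems are deduced from Theorem \ref{thm:main}. It states that a unimodular function $u$, whose derivatives grow at most polynomially near $E$, becomes a Blaschke product after multiplication by a suitable invertible Fourier multiplier. For the proof we build a unimodular multiplier $w$ which oscillates so quickly near $E$ that $uw$ is almost analytic, and then pass to the inner factor of a nearby analytic function. To keep $w$ a multiplier, we let its frequency change only at a doubly exponential sequence of distances from $E$. The resulting pieces are summed by a sharp function argument in the style of Carbery \cite{Car86} and Seeger \cite{See88}.

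\subsection*{Overview}
\begin{itemize}
\item Section \ref{sec:prel} collects facts on multipliers and Littlewood--Paley sets.
\item Section \ref{sec:sparse} contains a criterion for $\ell^2$-boundedness.
\item In Section \ref{sec:w} we construct the multiplier $w$.
\item In Section \ref{sec:inner} we prove the factorisation theorem and derive its consequences.
\end{itemize}

\subsection*{Notation}
We identify $\TT=\RR/2\pi\ZZ$ with the unit circle, and functions in $H^\infty$ with their boundary values. Derivatives on $\TT$ are taken in the real variable $x$. The conjugate function of $f$ is $\widetilde f$, and $P_-f$ is the part of the Fourier series of $f$ with negative frequencies. Blaschke products may carry a unimodular constant. For standard facts on inner and outer functions we refer to \cite{Gar07}.

On $\RR$ we use $\widehat f(x)=\int f(t)e^{-itx}\dd t$ and $T_mf=(m\widehat f)^\vee$. For an interval $I$ we put $S_I=T_{\ind_I}$. The Hardy--Littlewood maximal operator is denoted by $\mathsf M$.

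\section{Preliminaries}\label{sec:prel}

\subsection{Fourier multipliers}
Let $M_p(\RR^n)$ and $M_p(\TT^n)$ be the spaces of Fourier multipliers of $L^p(\RR^n)$ and $\ell^p(\ZZ^n)$ respectively. They are commutative Banach algebras, whose norms are unchanged by translation, reflection, complex conjugation and $p\mapsto p'$. We have $M_2=L^\infty$ and
\[
C^1(\TT)\subset A(\TT)=M_1(\TT)\subset M_p(\TT),
\]
where $A(\TT)$ is the Wiener algebra. The multipliers of $\ell^p_A$ are exactly the functions in $H^\infty\cap M_p(\TT)$ \cite{Nik66}.

We need two transference results, for $p\in(1,\infty)$.
\begin{enumerate}[(T1)]
\item If $m\in M_p(\RR^n)$ vanishes outside a cube of side $2\pi$ with edges parallel to the axes, then its periodic extension is in $M_p(\TT^n)$ \cite{Jod70}.
\item Let $H\in M_p(\TT^2)$ and $\alpha,\beta\in\RR$, and suppose that $H$ is continuous at $(\alpha x,\beta x)$ for almost every $x$. Then $x\mapsto H(\alpha x,\beta x)$ is in $M_p(\RR)$, with norm at most $\|H\|_{M_p(\TT^2)}$.
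\end{enumerate}
The second is a form of de Leeuw's theorem \cite{dL65}. For trigonometric polynomials it is the transference principle of \cite{CW77}, applied to an action of $\ZZ^2$ by translations, and the general case follows by taking Fej\'er means.

\begin{lem}\label{lem:holder}
Let $p\in(1,\infty)$.
\begin{enumerate}[(i)]
\item If $\eta$ lies in the closure of $A(\TT)$ in $M_p(\TT)$, then its spectral radius in $M_p(\TT)$ is at most $\|\eta\|_\infty$.
\item If $\eta$ is H\"older continuous and lies in $M_{p_0}(\TT)$ for all $p_0\in(1,\infty)$, then $\eta$ lies in this closure, and $\widetilde\eta\in M_p(\TT)$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectral radius is subadditive, and by Wiener's lemma that of $P\in A(\TT)$ is at most $\|P\|_\infty$. So the spectral radius of $\eta$ is at most $\|\eta\|_\infty+2\|\eta-P\|_{M_p}$, which gives (i).

For (ii), interpolation between $M_2$ and $M_{p_0}$, with $p_0$ close to $1$, yields
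\[
\|\eta(\cdot+t)-\eta\|_{M_p}\lesssim|t|^\beta
\]
for some $\beta>0$. Hence the Fej\'er means of $\eta$ converge in $M_p(\TT)$, and the integral
\[
\widetilde\eta=\frac1{2\pi}\int_0^\pi\bigl(\eta(\cdot-t)-\eta(\cdot+t)\bigr)\cot(t/2)\dd t
\]
converges absolutely in $M_p(\TT)$.
\end{proof}

\subsection{$\ell^2$-boundedness}

\begin{dfn}
A set $\mc M\subset L^\infty(\RR)$ is \emph{$\ell^2$-bounded on $L^p$} if
\[
\Bigl\|\Bigl(\sum_n|T_{m_n}f_n|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_n|f_n|^2\Bigr)^{1/2}\Bigr\|_p
\]
for all finite sequences $(m_n)$ in $\mc M$, repetitions allowed, and $(f_n)$ in $L^p\cap L^2$.
\end{dfn}

This property passes to finite unions, sums and products of sets. It also passes from $\mc M$ to
\[
\{\alpha\, m(\cdot-y): m\in\mc M,\ |\alpha|=1,\ y\in\RR\},
\]
since translating a symbol conjugates the operator by a modulation. By the Marcinkiewicz--Zygmund theorem, a bounded operator between spaces of the form $L^p(\ell^2)$ extends boundedly to sequences of functions with the $\ell^2$-norm. In particular, by M.~Riesz's theorem, the indicator functions of intervals are $\ell^2$-bounded on $L^p$ for $p\in(1,\infty)$.

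\subsection{Littlewood--Paley sets}\label{subs:LP}
We view a closed null set $E\subset\TT$ as a subset of $[0,2\pi]$, and call the components $J$ of $(0,2\pi)\setminus E$ its \emph{gaps}. Following \cite{SS81,Leb13}, $E$ is a \emph{Littlewood--Paley set} if
\begin{equation}\label{eq:LP}
\Bigl\|\Bigl(\sum_J|S_Jf|^2\Bigr)^{1/2}\Bigr\|_p\lesssim_p\|f\|_p,\qquad p\in(1,\infty).
\end{equation}
Perfect Littlewood--Paley sets exist; see \cite{HK95,Leb14}.

From now on we fix a Littlewood--Paley set $E$ and put $d(x)=\dist(x,E)$. To simplify the notation we assume that $0\in E$, so that $2\pi\in E$ too. This costs no generality. If $E$ is nonempty we may rotate one of its points to $0$, which preserves \eqref{eq:LP} by modulation invariance and the $\ell^2$-boundedness of interval projections.

Split each gap $J=(a,b)$ into its left and right halves $J^-$ and $J^+$. Let $\mc W$ be the collection of all nonempty intervals of the form
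\[
J^-\cap\bigl(a+[2^k,2^{k+1})\bigr)\quad\text{or}\quad J^+\cap\bigl(b-[2^k,2^{k+1})\bigr),\qquad k\in\ZZ.
\]
The next lemma is a standard way of using such decompositions; compare \cite{SS81,CPSW00}.

\begin{lem}\label{lem:whitney}
Let $p\in(1,\infty)$ and $m\in L^\infty(\TT)$. Suppose that on each $I\in\mc W$ the function $m$ agrees with some $m_I$, where $\{m_I:I\in\mc W\}$ is $\ell^2$-bounded on $L^p$. Then $m\in M_p(\TT)$.
\end{lem}

\begin{proof}
The estimate \eqref{eq:LP} remains true with $J$ replaced by $J^-$, or by $J^+$. Apply the $\ell^2$-valued extension of the dyadic Littlewood--Paley inequality to the functions $e^{-iat}S_{J^-}f$ and $e^{-ibt}S_{J^+}f$. This shows that \eqref{eq:LP} holds with $\mc W$ in place of the gaps, for all exponents in $(1,\infty)$. Since
\[
\langle T_{m\ind_{[0,2\pi]}}f,g\rangle=\sum_{I\in\mc W}\langle T_{m_I}S_If,S_Ig\rangle,
\]
the Cauchy--Schwarz and H\"older inequalities give $m\ind_{[0,2\pi]}\in M_p(\RR)$. Now use (T1).
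\end{proof}

We also need an outer function vanishing on $E$. The construction is Carleson's \cite{Car52}, and the thickness estimate with which the proof begins is known in stronger forms \cite{Leb14}.

\begin{lem}\label{lem:outer}
For each $M\ge1$ there is an outer function $q\in H^\infty$, smooth on $\TT\setminus E$, such that
\[
|q^{(l)}|\lesssim_l d^{M-3l}\quad\text{and}\quad|(1/q)^{(l)}|\lesssim_l d^{-M-3l},\qquad l\ge0.
\]
\end{lem}

\begin{proof}
Let $n_k$ be the number of gaps with $2^{-k-1}<|J|\le2^{-k}$. If $\widehat f=\ind_{[0,2\pi]}$, then $|S_Jf(t)|\gtrsim|J|$ for $|t|\le1/|J|$. So \eqref{eq:LP} with $p=4/3$ gives $n_k^{1/2}2^{-k/4}\lesssim1$. It follows that $\log d\in L^1(\TT)$.

On a gap $(a,b)$ put $\delta(x)=(x-a)(b-x)/(b-a)$. Then $d/2\le\delta\le d$, and $|(\log\delta)^{(l)}|\lesssim_l d^{-l}$ for $l\ge1$. We claim that $\Psi=\log\delta+i\,\widetilde{\log\delta}$ satisfies
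\[
|\Psi^{(l)}|\lesssim_l d^{-l-2},\qquad l\geq1.
\]
Fix $x\notin E$ and write $\log\delta=\psi_1+\psi_2$, using a smooth cutoff adapted to the interval of radius $d(x)/2$ about $x$, so that $\psi_2$ vanishes within distance $d(x)/4$ of $x$. Then
\[
|\widetilde\psi_1^{(l)}(x)|\lesssim\|\psi_1^{(l+1)}\|_\infty\lesssim d(x)^{-l-2},\qquad
|\widetilde\psi_2^{(l)}(x)|\lesssim d(x)^{-l-1}\|\log\delta\|_1.
\]
This proves the claim, and we may take $q=e^{M\Psi}$.
\end{proof}

\section{$\ell^2$-boundedness at sparse scales}\label{sec:sparse}

For the rest of the paper we put
\[
r_j=2^{-2^{j+3}},\qquad j\ge0,
\]
so that $r_{j+1}=r_j^2\le r_j/256$. A uniformly bounded family of multipliers need not be $\ell^2$-bounded, as the translation operators show. The following proposition says that it is, provided each spatial scale is relevant for only boundedly many members. Its proof follows the method of \cite{See88}; see also \cite{Car86}.

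\begin{prop}\label{prop:sparse}
Let $p\in(1,\infty)$ and $A\ge1$. Let $(m_j)_{j\ge0}$ be Lipschitz functions on $\RR$ with
\[
\operatorname{supp}m_j\subset[-Ar_j,Ar_j],\qquad\|m_j'\|_\infty\le r_j^{-A},\qquad\sup_j\|m_j\|_{M_p(\RR)}<\infty.
\]
Then $\{m_j:j\ge0\}$ is $\ell^2$-bounded on $L^p$.
\end{prop}

\begin{proof}
The case $p=2$ is trivial, so by duality we may assume $p>2$. By the Marcinkiewicz--Zygmund theorem we need not consider repetitions. Thus let $f_j$ be Schwartz functions, only finitely many of them nonzero, and put
\[
g_j=T_{m_j}f_j,\qquad F=\Bigl(\sum_j|f_j|^2\Bigr)^{1/2},\qquad G=\Bigl(\sum_j|g_j|^p\Bigr)^{1/p}.
\]
Since $p>2$ we have $\|G\|_p^p\lesssim\sum_j\|f_j\|_p^p\le\|F\|_p^p$.

We will show that for every interval $Q$ and every $t_0\in Q$ there are constants $\gamma_j$ such that
\begin{equation}\label{eq:sharp}
\frac1{|Q|}\int_Q\Bigl(\sum_j|g_j-\gamma_j|^2\Bigr)^{1/2}\dd t\lesssim\mathsf MG(t_0)+\bigl(\mathsf M(F^2)(t_0)\bigr)^{1/2}.
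\end{equation}
This bounds the sharp maximal function of $(\sum_j|g_j|^2)^{1/2}\in L^p$. The proposition then follows from the Fefferman--Stein inequality and the boundedness of $\mathsf M$ on $L^p$ and $L^{p/2}$. Put $R_j=r_j^{-2A}$, and divide the indices into three groups.

\textbf{Case 1:} $|Q|\le1/r_j$. Take $\gamma_j=g_j(t_0)$. We have $g_j=g_j*r_j\psi(r_j\cdot)$ for a fixed Schwartz function $\psi$. Hence for $t\in Q$,
\[
|g_j(t)-\gamma_j|\lesssim r_j|Q|\,\mathsf Mg_j(t_0)\le r_j|Q|\,\mathsf MG(t_0).
\]
The sum of $r_j|Q|$ over these $j$ is at most $2$.

\textbf{Case 2:} $1/r_j<|Q|<R_j$. There are at most $1+\log_2(2A)$ such indices. Take $\gamma_j=0$ and use $|g_j|\le G$.

\textbf{Case 3:} $R_j\le|Q|$. Take $\gamma_j=0$ and split $f_j=f_j\ind_{3Q}+f_j\ind_{\RR\setminus3Q}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the first terms contribute $\lesssim(\mathsf M(F^2)(t_0))^{1/2}$ to \eqref{eq:sharp}. The kernel $K_j$ of $T_{m_j}$ satisfies $\|tK_j\|_2\lesssim\|m_j'\|_2\lesssim R_j^{1/2}$. So for $t\in Q$,
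\[
|T_{m_j}(f_j\ind_{\RR\setminus3Q})(t)|
\lesssim R_j^{1/2}\Bigl(\int_{\RR\setminus3Q}\frac{F(s)^2}{|t-s|^2}\dd s\Bigr)^{1/2}
\lesssim\Bigl(\frac{R_j}{|Q|}\,\mathsf M(F^2)(t_0)\Bigr)^{1/2}.
\]
The sum of $(R_j/|Q|)^{1/2}$ over these $j$ is at most $2$, and \eqref{eq:sharp} follows.
\end{proof}

\section{A rapidly oscillating unimodular multiplier}\label{sec:w}

\subsection{Changing the frequency}
We need to pass from one character to another through unimodular functions, without creating lower frequencies. A degenerating M\"obius transformation achieves this.

Fix a nondecreasing function $\rho\colon\RR\to[0,1]$, smooth on $(0,\infty)$, which equals $0$ on $(-\infty,0]$, $s^4$ on $[0,\frac12]$, and $1$ on $[1,\infty)$. For $s>0$ we have
\begin{equation}\label{eq:rho}
s\rho'(s)\lesssim\rho(s),\qquad|\rho^{(l)}(s)|\lesssim\rho(s)^{1-l/4}\quad(l\le4).
\end{equation}
Writing $\sigma=1-\rho(s)$, define
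\[
\Phi(s,\theta)=\frac{\sigma+e^{i\theta}}{1+\sigma e^{i\theta}}\quad(s>0),\qquad\Phi(s,\theta)=1\quad(s\le0).
\]
Then $|\Phi|=1$, and $\Phi(s,\theta)=e^{i\theta}$ for $s\ge1$. The only discontinuities of $\Phi$ are at $s=0$, $\theta\in\pi+2\pi\ZZ$. We also fix an even smooth function $\varphi$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\begin{lem}\label{lem:Phi}
Let $r\in(0,1]$ and $\Lambda\in\RR$ with $|\Lambda|r\ge1$. The following hold with constants independent of $r$ and $\Lambda$.
\begin{enumerate}[(i)]
\item For $p\in(1,\infty)$, the function $x\mapsto\varphi(x/r)\Phi(x/r,\Lambda x)$ has $M_p(\RR)$-norm $\lesssim_p1$.
\item The function $x\mapsto\Phi(x/r,\Lambda x)$ is Lipschitz, with constant $\lesssim|\Lambda|^5$.
\item We have $\Phi(s,\theta)=\sum_{k\ge0}c_k(s)e^{ik\theta}$, where $\sum_k|c_k(s)|\le3$ and the functions $c_k$ are bounded in $W^{4,\infty}(\RR)$ uniformly in $k$.
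\end{enumerate}
\end{lem}

\begin{proof}
For $s>0$ let $D=1+\sigma e^{i\theta}$. Then $|D|^2=\rho^2+4\sigma\cos^2(\theta/2)$, so
\[
|D|\gtrsim\rho+|\cos(\theta/2)|.
\]
Moreover $\partial_\theta\Phi=i(1-\sigma^2)e^{i\theta}D^{-2}$ and $\partial_\sigma\Phi=(1-e^{2i\theta})D^{-2}$. Therefore
\begin{equation}\label{eq:Phider}
|\partial_\theta\Phi|\lesssim\frac{\rho}{|D|^2},\qquad|\partial_\sigma\Phi|\lesssim\frac{|\cos(\theta/2)|}{|D|^2},\qquad|\partial_\sigma\partial_\theta\Phi|\lesssim\frac1{|D|^2}.
\end{equation}

(i) For $|\theta-\pi|\le\pi+1$ we have $|\cos(\theta/2)|\simeq|\theta-\pi|$. In this range \eqref{eq:rho} and \eqref{eq:Phider} give
\[
|s|^{\alpha}|\theta-\pi|^{\beta}\,|\partial_s^\alpha\partial_\theta^\beta\Phi|\lesssim1,\qquad\alpha,\beta\in\{0,1\},\quad s\neq0.
\]
Apply the Marcinkiewicz multiplier theorem \cite[Chapter IV]{Ste70}, centred at $(0,\pi)$, to $\varphi(s)\Phi(s,\theta)$ multiplied by a smooth cutoff in $\theta$. It follows that $\varphi(s)\Phi(s,\theta)\ind_{[0,2\pi]}(\theta)$ is in $M_p(\RR^2)$. By (T1) its periodic extension $H$ is in $M_p(\TT^2)$. The function in (i) equals $\ind_{[-2r,2r]}(x)H(x/r,\Lambda x)$, so (T2) applies.

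(ii) The function is continuous, and constant for $x\le0$. Let $x>0$. If $|\Lambda|x\le\pi/2$, then $|D|\gtrsim1$. Otherwise $x/r\ge(|\Lambda|r)^{-1}$, and $|D|\gtrsim\rho(x/r)\gtrsim|\Lambda|^{-4}$. By \eqref{eq:Phider} the derivative is $\lesssim(|\Lambda|+r^{-1})|D|^{-1}\lesssim|\Lambda|^5$.

(iii) Expanding in a geometric series, we find $c_0=1-\rho$ and $c_k=P_k\circ\rho$ for $k\ge1$, where
\[
P_k(y)=(-1)^{k-1}y(2-y)(1-y)^{k-1}.
\]
This is also correct for $s\le0$, and it gives $\sum_k|c_k|\le3$. For $n\le4$ the quantity $y^n|\partial_y^n(1-y)^{k-1}|$ is bounded, uniformly in $k$ and $y\in[0,1]$. Hence $y^{n-1}|P_k^{(n)}(y)|\lesssim1$ for $0\le n\le4$. The chain rule and \eqref{eq:rho} now give $|c_k^{(l)}(s)|\lesssim\rho(s)^{1-l/4}$ for $s>0$, $k\ge1$ and $l\le4$. For $l\le3$ this tends to $0$ as $s\downarrow0$, so the bound in $W^{4,\infty}(\RR)$ follows.
\end{proof}

\subsection{The construction}
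Let $L\ge2$ be an integer, to be chosen later. Define the integers
\[
N_j=r_j^{-L}\quad(j\ge0),\qquad\Lambda_j=N_j-N_{j-1}\quad(j\ge1).
\]
Note that $\Lambda_j\ge N_{j-1}$ and $\Lambda_jr_j\ge2\pi$.

For $j\ge1$ we define a function $s_j$ on each gap $J=(a,b)$. If $|J|<10r_j$, put $s_j=1$ on $J$. Otherwise choose $a_j,b_j\in(2\pi/\Lambda_j)\ZZ$ with
\[
a_j\in[a+2r_j,a+3r_j],\qquad b_j\in[b-3r_j,b-2r_j],
\]
and put $s_j(x)=\max\{a_j-x,\,x-b_j\}/r_j$. On $\TT\setminus E$ we now set
\[
w_j(x)=\Phi(s_j(x),\Lambda_jx),\qquad w(x)=e^{iN_0x}\prod_{j\ge1}w_j(x).
\]
We have $w_j=1$ where $d\ge5r_j$, and $w_j=e^{i\Lambda_jx}$ where $d\le r_j$. So the product is locally finite, $|w|=1$, and
\begin{equation}\label{eq:local}
w=e^{iN_{j-1}x}w_j\quad\text{on }U_j,
\end{equation}
where $U_1=\{d\ge5r_2\}$ and $U_j=\{5r_{j+1}\le d\le r_{j-1}\}$ for $j\ge2$. The interiors of these sets cover $\TT\setminus E$.

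\begin{prop}\label{prop:w}
For every $L\geq 2$ we have $w\in M_p(\TT)$ for all $p\in(1,\infty)$. Furthermore $w$ is locally Lipschitz on $\TT\setminus E$, with $|w'|\lesssim_Ld^{-10L}$.
\end{prop}

\begin{proof}
Since $\Lambda_ja_j$ and $\Lambda_jb_j$ are multiples of $2\pi$, Lemma \ref{lem:Phi}(ii) gives $|w_j'|\lesssim N_j^5$. For $j\ge2$ we have $N_j^5=r_{j-1}^{-10L}\le d^{-10L}$ on $U_j$. The second assertion thus follows from \eqref{eq:local}.

For the first, put $C_0=2\pi/r_0$ and consider the symbols
\begin{align*}
m_j^0(x)&=\varphi\bigl(x/(C_0r_j)\bigr)e^{iN_jx},&&j\ge0,\\
m_j^\pm(x)&=\varphi(x/r_j)\,\Phi(\pm x/r_j,\Lambda_jx)\,e^{iN_{j-1}x},&&j\ge1.
\end{align*}
By Lemma \ref{lem:Phi}(i) and (ii), each of these three sequences satisfies the hypotheses of Proposition \ref{prop:sparse} for some $A$ depending on $L$. Let $\mc M$ consist of all functions $\alpha\ind_P\,m(\cdot-y)$, where $m$ is one of these symbols, $P$ is an interval, $|\alpha|=1$ and $y\in\RR$. Then $\mc M$ is $\ell^2$-bounded on $L^p$.

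Fix a gap $J$, and let $j_0$ be the least $j\ge1$ with $10r_j\le|J|$. Then $J$ is the union of the following intervals $P$, which overlap only at their endpoints.
\begin{itemize}
\item The transition intervals $[a_j-r_j,a_j]$ and $[b_j,b_j+r_j]$, $j\ge j_0$. Here $w$ is a unimodular multiple of $m_j^-(\cdot-a_j)$ and $m_j^+(\cdot-b_j)$ respectively.
\item The intervals $[a_{j+1},a_j-r_j]$ and $[b_j+r_j,b_{j+1}]$, $j\ge j_0$. These have length at most $2r_j$, and on them $w=e^{iN_jx}$.
\item The middle interval $[a_{j_0},b_{j_0}]$. It has length at most $C_0r_{j_0-1}$, by the minimality of $j_0$, and on it $w=e^{iN_{j_0-1}x}$.
\end{itemize}
In each case $w\ind_P\in\mc M$. On the $j$-th transition intervals we have $r_j\le d\le3r_j$, so each $I\in\mc W$ meets at most one transition interval. Hence $w$ agrees almost everywhere on $I$ with a sum of at most three elements of $\mc M$, and Lemma \ref{lem:whitney} completes the proof.
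\end{proof}

\subsection{Almost analyticity}

\begin{dfn}
A function $h\in C^4(\TT\setminus E)$ is \emph{tempered} if there is a $K\ge1$ such that $|h^{(l)}|\lesssim d^{-K}$ for $0\le l\le4$.
\end{dfn}

\begin{prop}\label{prop:analytic}
Let $h$ be tempered and $\varepsilon>0$. If $L$ is large enough, then there is a $g\in C^1(\TT)$ with $\|g\|_\infty\le\varepsilon$ such that
\[
q\,(hw-g)\in H^\infty
\]
whenever $q\in H^\infty$ and $qh$ is bounded.
\end{prop}

\begin{proof}
In this proof the implicit constants do not depend on $L$. Put $\gamma_0=0$. For $j\ge1$ let $\gamma_j$ be the convolution of $\ind_{\{d\ge10r_{j+1}\}}$ with a standard mollifier of radius $r_{j+1}$. Then $0\le\gamma_j\le1$ and $\gamma_j\to1$ on $\TT\setminus E$. The function $\chi_j=\gamma_j-\gamma_{j-1}$ is supported in $U_j$, and $|\chi_j^{(l)}|\lesssim r_{j+1}^{-l}$.

By \eqref{eq:local} and Lemma \ref{lem:Phi}(iii),
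\[
\chi_jhw=\sum_{k\ge0}h_{j,k}\,e^{i(N_{j-1}+k\Lambda_j)x},\qquad h_{j,k}=\chi_j\,h\,(c_k\circ s_j),
\]
and the series converges boundedly. The only corners of $s_j$ lie in $\{s_j<0\}$, where $c_k\circ s_j$ is constant. Therefore $\|h_{j,k}\|_{W^{4,\infty}(\TT)}\lesssim r_{j+1}^{-K-4}$, uniformly in $k$. Integrating by parts four times and using $\Lambda_j\ge N_{j-1}$, we obtain
\begin{align*}
\sum_{n\ge1}n\,\bigl|\widehat{\chi_jhw}(-n)\bigr|
&\lesssim r_{j+1}^{-K-4}\sum_{k\ge0}\sum_{n\ge1}\frac{n}{(n+(k+1)N_{j-1})^4}\\
&\lesssim r_{j+1}^{-K-4}N_{j-1}^{-2}=r_{j-1}^{2L-4K-16}.
\end{align*}
So for large $L$ the series $g=\sum_{j\ge1}P_-(\chi_jhw)$ converges in $C^1(\TT)$, and $\|g\|_\infty\le\varepsilon$.

For each $n$ the function $\gamma_nhw-\sum_{j\le n}P_-(\chi_jhw)$ is bounded and has no negative frequencies, so it lies in $H^\infty$. After multiplication by $q$ these functions are uniformly bounded, and they converge almost everywhere to $q(hw-g)$. The limit is therefore in $H^\infty$.
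\end{proof}

\section{Inner multipliers}\label{sec:inner}

\subsection{Factorisation of unimodular functions}
To avoid unwanted singular factors we use Rudin's extension \cite{Rud67} of Frostman's theorem. We include the short proof of the case we need.

\begin{lem}\label{lem:frostman}
Let $f,q\in H^\infty$ with $q$ outer, and let $\varepsilon>0$. Then for almost every $c$ on the circle $|c|=\varepsilon$, the inner factor of $f+cq$ is a Blaschke product.
\end{lem}

\begin{proof}
Put $A_c(r)=\int_\TT\log|(f+cq)(re^{ix})|\dd x$ for $0<r\le1$. As $r\uparrow1$, this increases to a limit $A_c(1^-)\le A_c(1)$. For $f+cq\neq0$, equality holds exactly when there is no singular factor. By Jensen's formula, the average of $A_c(r)$ over $|c|=\varepsilon$ is
\[
\int_\TT\log|\varepsilon q(re^{ix})|\dd x+\int_\TT\log^+\Bigl|\frac{f(re^{ix})}{\varepsilon q(re^{ix})}\Bigr|\dd x,
\]
which is finite. The first term is independent of $r\in(0,1]$ because $q$ is outer. Fatou's lemma applied to the second term shows that the average of $A_c(1^-)$ is at least that of $A_c(1)$. Hence $A_c(1^-)=A_c(1)$ for almost every $c$.
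\end{proof}

\begin{thm}\label{thm:main}
Let $u$ be tempered with $|u|=1$. Then there are a Blaschke product $B$, with zeros accumulating only on $E$, and a unimodular function
\[
v\in\bigcap_{1<p<\infty}M_p(\TT)
\]
such that $B=uv$. In particular, for each $p\in(1,\infty)$ we have $B\in M_p(\TT)$ if and only if $u\in M_p(\TT)$.
\end{thm}

\begin{proof}
Suppose that $|u^{(l)}|\lesssim d^{-K}$ for $l\le4$, and let $q$ be given by Lemma \ref{lem:outer} with $M=K+4$. Then $|q\bar u|\lesssim d^2$ and $|(q\bar u)'|\lesssim d$. So $q\bar u$, extended by zero to $E$, is in $C^1(\TT)$.

The function $h=u/q$ is tempered. Apply Proposition \ref{prop:analytic} to it with $\varepsilon=1/(8\|q\|_\infty)$. This fixes $L$, $w$ and $g$, and gives $uw-qg\in H^\infty$. By Lemma \ref{lem:frostman} we can choose $c$ with $|c|=\varepsilon$ such that the inner factor $B$ of
\[
f=uw-q(g-c)
\]
is a Blaschke product. We can write
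\[
f=uw\,(1-\eta),\qquad\eta=\bar w\cdot q\bar u\,(g-c),\qquad\|\eta\|_\infty\le\tfrac14.
\]
The boundary function of $f$ is continuous and nonzero on $\TT\setminus E$, so the zeros of $B$ accumulate only on $E$.

Since $q\bar u(g-c)\in C^1(\TT)$, Proposition \ref{prop:w} shows that $\eta\in M_p(\TT)$ for all $p\in(1,\infty)$. It also shows that $|\eta'|\lesssim d^{-10L}$ off $E$, and we have $|\eta|\lesssim d$.

These two bounds make $\eta$ H\"older continuous with exponent $\alpha=1/(10L+1)$. Indeed, let $t=|x-y|$ be small. If $d(x)\le t^\alpha$, then $|\eta(x)|+|\eta(y)|\lesssim t^\alpha$. Otherwise $d\ge t^\alpha/2$ between $x$ and $y$, so that $|\eta(x)-\eta(y)|\lesssim t^{1-10L\alpha}=t^\alpha$.

By Lemma \ref{lem:holder} the power series for $\log(1-\eta)$ converges in every $M_p(\TT)$. Its real part $\lambda=\log|f|$ is thus a H\"older continuous function in every $M_p(\TT)$. A second application of Lemma \ref{lem:holder} gives $\widetilde\lambda\in M_p(\TT)$. The outer factor of $f$ is $\exp(\lambda+i\widetilde\lambda)$, so $B=uv$ with
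\[
v=w\,(1-\eta)\exp(-\lambda-i\widetilde\lambda).
\]
This is unimodular, and it lies in the Banach algebra $M_p(\TT)$ for every $p\in(1,\infty)$. The last assertion holds because $1/v=\bar v\in M_p(\TT)$.
\end{proof}

\subsection{Divisors of inner multipliers}
Theorem \ref{thm:intro1} is the case $B_0=1$ of the following result.

\begin{cor}\label{cor:divisor}
Let $\mu$ be a finite positive measure supported on $E$. Let $B_0$ be a Blaschke product whose zeros $z_n$ satisfy
\[
1-|z_n|\ge c\dist(z_n,E)^K
\]
for some $c>0$ and $K\ge1$. Then there is a Blaschke product $B$, with zeros accumulating only on $E$, such that $S_\mu B_0B$ is a multiplier of $\ell^p_A$ for all $p\in(1,\infty)$.
\end{cor}

\begin{proof}
Let $\zeta=e^{ix}\notin E$. If $|z_n-\zeta|\le\dist(\zeta,E)/2$, then $\dist(z_n,E)\gtrsim d(x)$, and so $|z_n-\zeta|\ge1-|z_n|\gtrsim d(x)^K$. Thus $|z_n-\zeta|\gtrsim d(x)^K$ for all $n$.

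On each gap we therefore have $S_\mu B_0=e^{i\vartheta}$ for a smooth real function $\vartheta$, with
\[
\vartheta'(x)=\sum_n\frac{1-|z_n|^2}{|e^{ix}-z_n|^2}+2\int_E\frac{\dd\mu(\xi)}{|e^{ix}-\xi|^2}.
\]
Differentiating term by term and using the Blaschke condition gives $|\vartheta^{(l)}|\lesssim_l d^{-K(l+1)}$ for $l\ge1$. Hence $u=\overline{S_\mu B_0}$ is tempered. With $B$ and $v$ from Theorem \ref{thm:main}, we get $S_\mu B_0B=v\in H^\infty\cap M_p(\TT)$.
\end{proof}

\begin{example}\
\begin{enumerate}[(i)]
\item Let $S$ be as in \eqref{eq:atomic}. There is a Blaschke product $B$ such that $SB$ is a multiplier of $\ell^p_A$ for all $p\in(1,\infty)$. For $p\ne2$ neither factor is a multiplier: for $S$ this is Verbitski\u{\i}'s theorem, and $B\in M_p(\TT)$ would imply $S=(SB)\bar B\in M_p(\TT)$.
\item Taking $E$ perfect, we obtain inner multipliers whose singular measure is nonzero and has no atoms.
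\item Every Blaschke sequence in a Stolz angle is contained in the zero sequence of a Blaschke product which is a multiplier for all $p\in(1,\infty)$. Taking the points $1-2^{-n}$ with multiplicity $n$, we see that such a Blaschke product need not be a finite product of interpolating Blaschke products.
\end{enumerate}
\end{example}

In the opposite direction we have the following necessary condition, which is in the spirit of the obstructions in \cite{Leb98,Leb00}.

\begin{prop}\label{prop:necessary}
Let $p\in(1,2)$ and let $\Theta\in M_p(\TT)$ be inner, with singular measure $\mu$. Then $\mu$ is singular with respect to every finite positive measure $\nu$ with $\widehat\nu\in\ell^{p'}(\ZZ)$.
\end{prop}

\begin{proof}
The dilates $\Theta_r(\zeta)=\Theta(r\zeta)$ are averages of translates of $\Theta$. So the functions $|\Theta_r|^2$ are bounded in $M_p(\TT)$, and their Fourier coefficients are bounded in $\ell^p$. As $|\Theta_r|^2\to1$ in $L^1(\TT)$, these coefficients converge weakly in $\ell^p$ to those of $1$. Consequently $\int|\Theta_r|^2\dd\nu\to\nu(\TT)$. On the other hand $|\Theta_r|\le1$, and $\Theta_r\to0$ on a Borel set of full $\mu$-measure. This set must be $\nu$-null.
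\end{proof}

\begin{rmk}\label{rem:carleson}
For each $p\in(1,2)$, a construction of Salem gives a nonzero positive measure $\mu$ on a Beurling--Carleson set with $\widehat\mu\in\ell^{p'}$; see \cite[Section 6]{DS25}. By Proposition \ref{prop:necessary}, $S_\mu$ divides no inner multiplier of $\ell^p_A$. Thus the Littlewood--Paley property in Theorem \ref{thm:intro1} cannot be weakened to the Beurling--Carleson condition.
\end{rmk}

\subsection{Dependence on the exponent}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Let $E$ consist of the point $x=0$. By Theorem \ref{thm:main} it is enough to find a tempered unimodular $u$ which is in $M_p(\TT)$ exactly for $p\in\mc P$. We use the classical chirp examples.

Fix a nonzero $\psi\in C_c^\infty((1,2))$ with $0\le\psi\le1$. For $j\ge1$ and $x\in[0,2\pi)$ put
\[
\omega_j(x)=\psi(2^jx)\cos(8^jx^2).
\]
These functions have disjoint supports, and $\|\omega_j\|_2^2\simeq2^{-j}$. By van der Corput's lemma $|\widehat\omega_j(k)|\lesssim2^{-3j/2}$ for all $k$. Two integrations by parts give $|\widehat\omega_j(k)|\lesssim2^jk^{-2}$ for $|k|\ge5\cdot4^j$. Hence $\|\omega_j\|_{A(\TT)}\lesssim2^{j/2}$, and by interpolation
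\begin{equation}\label{eq:upper}
\|\omega_j\|_{M_p(\TT)}\lesssim2^{j|1/p-1/2|}.
\end{equation}
For $p\in(1,2)$ the inequality $\|\widehat\omega_j\|_2^2\le\|\widehat\omega_j\|_p^p\|\widehat\omega_j\|_\infty^{2-p}$ gives
\begin{equation}\label{eq:lower}
\|\widehat\omega_j\|_p\gtrsim2^{-j/p'}\,2^{j(1/p-1/2)}.
\end{equation}

The interval $\mc P$ has one of the following two forms, and we choose $\varepsilon_j$ accordingly:
\begin{align*}
\mc P&=\{p:|1/p-1/2|\le\gamma\},\quad\gamma\in[0,\tfrac12),&\varepsilon_j&=c\,j^{-2}2^{-\gamma j};\\
\mc P&=\{p:|1/p-1/2|<\gamma\},\quad\gamma\in(0,\tfrac12],&\varepsilon_j&=c\,j\,2^{-\gamma j}.
\end{align*}
Here $c>0$ is so small that $\varepsilon_j\le\frac12$ for all $j$. Put
\[
\omega=\sum_{j\ge1}\varepsilon_j\omega_j,\qquad u=\sqrt{1-\omega^2}+i\omega.
\]
Then $|u|=1$, and $u$ is tempered because $|\omega|\le\frac12$ and $|\omega^{(l)}|\lesssim_l d^{-2l}$.

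If $p\in\mc P$, the series for $\omega$ converges in $M_p(\TT)$ by \eqref{eq:upper}. Lemma \ref{lem:holder}(i) then shows that the binomial series for $\sqrt{1-\omega^2}$ converges there too, so $u\in M_p(\TT)$.

Conversely, suppose that $u\in M_p(\TT)$. Since $2\in\mc P$, by duality we may assume $p<2$. Then $\omega=\operatorname{Im}u\in M_p(\TT)$. Choose $\psi_1\in C_c^\infty((1,2))$ equal to $1$ on the support of $\psi$. The Fourier coefficients of $\psi_1(2^j\cdot)$ have $\ell^p$-norm $\lesssim2^{-j/p'}$, and $\omega\,\psi_1(2^j\cdot)=\varepsilon_j\omega_j$. By \eqref{eq:lower} the sequence $\varepsilon_j2^{j(1/p-1/2)}$ is therefore bounded, which forces $p\in\mc P$.
\end{proof}

\end{document}
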